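\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\Ric{{\mathrm{Ric}}}
\def\R{{\mathrm{R}}}
\def\tr{\operatorname{tr}}
\def\Lip{\mathrm{Lip}_c}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp inequalities and rigidity of shrinkers]
{Sharp geometric inequalities and rigidity of gradient shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25, 46E35; Secondary 53C24, 53E20.}
\keywords{shrinking Ricci soliton, Sobolev inequality, logarithmic Sobolev
inequality, best constant, Yamabe constant, Weyl tensor, rigidity}

\begin{abstract}
We determine the best constants in the Sobolev, Faber-Krahn and Nash
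inequalities on the class of complete gradient shrinking Ricci solitons. The
main step is to show that, on any Riemannian manifold, the logarithmic Sobolev
inequality at all scales implies the sharp Sobolev inequality, with no loss in
the constant. We also show that a complete shrinker whose Weyl tensor is small
in $L^{n/2}$ is locally conformally flat.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the best constants in geometric inequalities on
shrinking Ricci solitons, and with an application to integral gap theorems. A
\emph{shrinker} $(M,g,f)$ is a complete connected $n$-dimensional Riemannian
manifold with a smooth function $f$ such that
\begin{equation}\label{Eq1}
\Ric+\mathrm{Hess}\,f=\tfrac12 g.
\end{equation}
We fix the additive constant in $f$, and define the entropy $\mu$, by
\begin{equation}\label{Eq2}
\R+|\nabla f|^2=f,\qquad (4\pi)^{-\frac n2}\int_Me^{-f}dv=e^{\mu}.
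\end{equation}
The scalar curvature $\R$ is nonnegative \cite{Chen}, and it is positive except
on the Gaussian shrinker $\mathbb{R}^n$ \cite{PRS}, for which $\mu=0$. We denote
by $\Lip(M)$ the space of compactly supported Lipschitz functions, and put
\[
\cE(\varphi)=\int_M\left(4|\nabla\varphi|^2+\R\varphi^2\right)dv.
\]

\vspace{.1in}

Extending the case $\tau=1$ of Carrillo and Ni \cite{CN}, Li and Wang \cite{LW}
proved that every shrinker satisfies
\begin{equation}\label{LSI}
\int_M\varphi^2\ln\varphi^2dv\le\tau\,\cE(\varphi)-\mu-n-\frac n2\ln(4\pi\tau)
\end{equation}
for all $\tau>0$ and all $\varphi\in\Lip(M)$ with $\|\varphi\|_2=1$. For
$n\ge3$ they deduced the Sobolev inequality
\begin{equation}\label{sobo}
\|\varphi\|_{\frac{2n}{n-2}}^2\le C(n)e^{-\frac{2\mu}{n}}\cE(\varphi).
\end{equation}
Wu \cite{Wu1} used \eqref{LSI} to obtain the sharp bound
$e^{-\mu}(4\pi t)^{-n/2}$ for the heat kernel of $-\Delta+\R/4$, and a
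Faber-Krahn inequality with constant $2\pi n/e$. In \cite{Wu2} he showed that
these four inequalities, the Nash inequality and the Rozenblum-Cwikel-Lieb
inequality are equivalent up to constants. For the least admissible constant in
\eqref{sobo} he gave the bounds
\begin{equation}\label{range}
\frac{n-1}{2n(n-2)\pi e}\le C(n)\le\frac1{\pi^2}\Big(\frac2{n-2}\Big)^{\frac4n},
\end{equation}
whose ratio grows linearly in $n$, and he asked for its exact value.

\vspace{.1in}

Our first theorem answers this question for the class of complete shrinkers, and
also lowers the coefficient of $\R$ to that of the conformal Laplacian. Let
\[
S_n=\pi n(n-2)\left(\frac{\Gamma(n/2)}{\Gamma(n)}\right)^{\frac2n}
\]
be the Euclidean Sobolev constant of Aubin \cite{Au} and Talenti \cite{Ta}.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a compact or noncompact shrinker of dimension $n\ge3$.
\begin{itemize}
\item[(I)] (Sobolev) Every $u\in W^{1,2}_{loc}(M)\cap L^{\frac{2n}{n-2}}(M)$
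satisfies
\begin{equation}\label{sharp}
S_n\,e^{\frac{2\mu}{n}}\,\|u\|_{\frac{2n}{n-2}}^2
\le\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}\R u^2\Big)dv.
\end{equation}
Equality holds for $u\not\equiv0$ if and only if $M$ is the Gaussian shrinker
and $u$ is a multiple of $(c^2+|x-x_0|^2)^{-\frac{n-2}2}$, $c>0$. In particular,
the best constant in \eqref{sobo} is
\[
C(n)=\frac1{4S_n}.
\]
\item[(II)] (Faber-Krahn) The first Dirichlet eigenvalue of $-\Delta+\R/4$ on a
relatively compact open set $\Omega$ of volume $V(\Omega)$ satisfies
\[
\lambda_1(\Omega)\ge\frac{\pi en}{2}\left(\frac{e^\mu}{V(\Omega)}\right)^{\frac2n}.
\]
On the round sphere the constant $\pi en/2$ cannot be increased.
\item[(III)] (Nash) Every $\varphi\in\Lip(M)$ satisfies
\[
\|\varphi\|_2^{2+\frac4n}\le\frac{e^{-\frac{2\mu}n}}{2\pi en}\,
\|\varphi\|_1^{\frac4n}\,\cE(\varphi).
\]
Equality holds for $\varphi\not\equiv0$ if and only if $M$ is compact and
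Einstein and $\varphi$ is constant.
\item[(IV)] (Rozenblum-Cwikel-Lieb) For $0\le V\in L^{n/2}(M)$, the number of
negative eigenvalues of $-\Delta+\frac{n-2}{4(n-1)}\R-V$ is at most
\[
e^{\frac n2-1}S_n^{-\frac n2}e^{-\mu}\int_MV^{\frac n2}dv.
\]
There are none if $\int_MV^{n/2}dv\le S_n^{n/2}e^\mu$, and on the Gaussian
shrinker this threshold cannot be increased.
\end{itemize}
\end{theorem}

\begin{remark}
The substance of the theorem is (I). It is the analogue for shrinkers of the
sharp Sobolev inequality under nonnegative Ricci curvature, due to Brendle
\cite{Br} and Balogh and Krist\'aly \cite{BK}, with $e^\mu$ in place of the
asymptotic volume ratio. Parts (II) and (III) follow from \eqref{LSI} by a known
use of Jensen's inequality (see Beckner \cite{Be}). The point is that the
resulting constants, which are not optimal on $\mathbb{R}^n$, are optimal for
shrinkers. Part (IV) combines (I) with \cite{FLS}.
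\end{remark}

The usual passages from \eqref{LSI} to \eqref{sobo}, by semigroups or by
truncation \cite{BCLS}, lose a dimensional factor. We obtain (I) from an
equivalence in which nothing is lost, and which needs neither the soliton
equation nor a curvature bound. For a real number $N>2$ with $N\ge n$, set
$k=N-\frac n2>1$ and
\[
\Lambda_{n,N}=2\pi n(N-2)\Big(\frac{N-1}{k-1}\Big)^{\frac{2k}n}
\Big(\frac{\Gamma(k)}{\Gamma(N)}\Big)^{\frac2n}.
\]
We also write
\begin{gather*}
A(u)=\int_M\Big(\frac{4(N-1)}{N-2}|\nabla u|^2+\R u^2\Big)dv,\\
B(u)=\int_M|u|^{\frac{2(N-1)}{N-2}}dv,\qquad
D(u)=\int_M|u|^{\frac{2N}{N-2}}dv.
\end{gather*}

\begin{theorem}\label{equiv}
Let $(M,g)$ be any $n$-dimensional Riemannian manifold, let $\R$ be any
continuous function on $M$, and let $\mu$ be a real number. The following two
properties are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{LSI} holds for all $\tau>0$ and all
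$\varphi\in\Lip(M)$ with $\|\varphi\|_2=1$.
\item[(b)] For all $N>2$ with $N\ge n$, and all nonzero $u\in\Lip(M)$,
\begin{equation}\label{GN}
\Lambda_{n,N}\,e^{\frac{2\mu}n}\,D(u)^{\frac{2(k-1)}n}
\le A(u)\,B(u)^{\frac{2(N-n)}n}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
On $\mathbb{R}^n$, with $\R=0$ and $\mu=0$, the inequalities \eqref{GN} are the
sharp Gagliardo-Nirenberg inequalities of Del Pino and Dolbeault \cite{DD}, with
equality for $u=(1+|x|^2)^{-(N-2)/2}$. So the whole family holds on shrinkers,
and no $\Lambda_{n,N}$ can be increased. The quotients in \eqref{GN} are the
weighted Yamabe quotients of Case \cite{Ca}. The implication (b) $\Rightarrow$
(a) is the familiar limit of \cite{DD,Ca}; the new direction is (a)
$\Rightarrow$ (b). For recent sharp Sobolev inequalities in the setting of
submanifolds, see \cite{CaMe,XZ}.
\end{remark}

\begin{remark}
The number $\Lambda_{n,n}=\frac{4(n-1)}{n-2}S_n$ is the Yamabe constant $Y(S^n)$
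of the round sphere. Hence every closed manifold of dimension $n\ge3$ with
finite Perelman entropy $\nu(g)=\inf_{\tau>0}\mu(g,\tau)$ satisfies
\[
Y(M,[g])\ge Y(S^n)\,e^{\frac2n\nu(g)}.
\]
\end{remark}

\begin{remark}
Wu also singled out the subclass of compact shrinkers. We do not determine its
best constant $C_{\rm cpt}(n)$ exactly. Concentrating $\varphi$ at a point shows
that \eqref{sobo} on a given shrinker requires $C(n)\ge e^{2\mu/n}/(4S_n)$. For
the sphere this is the lower bound in \eqref{range}. Since
$e^{\mu(S^n)}\ge2/e$, we get
\[
(2/e)^{\frac2n}\le e^{\frac2n\mu(S^n)}\le4S_nC_{\rm cpt}(n)\le1,
\]
which fixes $C_{\rm cpt}(n)$ up to a factor $1+O(1/n)$. If the sphere gave the
exact value, it would have the largest entropy among compact shrinkers. That is
a case of a conjecture of B.~Wang which, to our knowledge, is open for $n\ge4$;
see \cite{BW}. Nor do we claim that the counting constant in (IV) is optimal.
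\end{remark}

The proof of Theorem \ref{equiv} starts from the fact that powers of
$(1+|x|^2)^{-1}$ are superpositions of Gaussians. It has three steps.
\begin{itemize}
\item[(1)] We write $u=w^{-(N-2)/2}$ and test \eqref{LSI} with all the functions
$e^{-aw/2}$, $a>0$.
\item[(2)] We choose the scale $\tau=\tau(a)$ by a monotone transport of the
parameter $a$ to a Gamma distribution.
\item[(3)] We integrate in $a$. The entropy terms are then controlled by an
exact derivative.
\end{itemize}
Transport proofs of the sharp Euclidean inequalities go back to
Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Here the transport takes
place on the half-line of parameters rather than on $M$, which is why curvature
does not enter.

\vspace{.1in}

As an application we prove a gap theorem. Catino \cite{Cat}, Fu and Xiao
\cite{FX} and Wu \cite{Wu2} characterized quotients of the sphere among compact
shrinkers by $L^{n/2}$ conditions involving the Weyl tensor $W$, the traceless
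Ricci tensor and the volume. The condition in \cite{Wu2} is expressed through
$\mu$ and is limited to $4\le n\le8$. We show that a condition on $W$ alone
gives rigidity, in every dimension and without compactness. Here
$|W|^2=W_{ijkl}W_{ijkl}$.

\begin{theorem}\label{gap}
Let $(M,g,f)$ be a compact or noncompact shrinker of dimension $n\ge4$. If
\[
\left(\int_M|W|^{\frac n2}dv\right)^{\frac2n}\le\frac{S_n}{110\,n^2}\,e^{\frac{2\mu}n},
\]
then $W\equiv0$. Hence $(M,g)$ is $\mathbb{R}^n$ or a finite quotient of the
round $S^n$ or $S^{n-1}\times\mathbb{R}$.
\end{theorem}

\begin{remark}
The constant is small and has not been optimized, so Theorem \ref{gap} does not
contain the earlier results numerically. On a compact oriented four-manifold of
nonnegative signature, $\int_M|W|^2dv\le2\int_M|W^+|^2dv$. In that case the
assumption on $\delta W^+$ in the half Weyl gap theorem of \cite{Wu2} can
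therefore be dropped, at the price of a smaller constant.
\end{remark}

The paper is arranged as follows. Section \ref{sec2} contains the transport
argument. We prove Theorem \ref{equiv} in Section \ref{sec3}, Theorem \ref{main}
in Section \ref{sec4}, and Theorem \ref{gap} in Section \ref{sec5}.

\section{Gaussian decomposition and Sobolev inequality}\label{sec2}

In this section $(M,g)$, $\R$ and $\mu$ are as in Theorem \ref{equiv}, and (a)
is assumed. By homogeneity, (a) says that the deficit
\begin{equation}\label{deficit}
\begin{aligned}
\delta(\varphi,\tau):={}&\tau\cE(\varphi)-\int_M\varphi^2\ln\varphi^2dv\\
&+\|\varphi\|_2^2\Big(\ln\|\varphi\|_2^2-\mu-n-\frac n2\ln(4\pi\tau)\Big)
\end{aligned}
\end{equation}
is nonnegative for all $\tau>0$ and all nonzero $\varphi\in\Lip(M)$.

\begin{proposition}\label{key}
Let $N>2$, $N\ge n$ and $k=N-\frac n2$. If $0\le u\in\Lip(M)$ satisfies
\begin{equation}\label{norm}
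D(u)=e^\mu\pi^{\frac n2}\frac{\Gamma(k)}{\Gamma(N)},
\end{equation}
then
\begin{equation}\label{linear}
\frac{A(u)}{4(N-2)}+(N-n)B(u)\ge\frac{k(N-1)}{k-1}D(u).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the test functions.} Let $w=u^{-2/(N-2)}$ on $\{u>0\}$. For $a>0$
put $\varphi_a=e^{-aw/2}$ on this set and $\varphi_a=0$ elsewhere. Since
$\varphi_a$ is a smooth function of $u$ with bounded derivative, it belongs to
$\Lip(M)$. The function
\[
Z(a)=\int_M\varphi_a^2\,dv
\]
is positive and smooth on $(0,\infty)$, and
\begin{equation}\label{ent}
\int_M\varphi_a^2\ln\varphi_a^2\,dv=aZ'(a).
\end{equation}
On $\{u>0\}$ we have
\[
4|\nabla\varphi_a|^2=a^2e^{-aw}|\nabla w|^2,\qquad
w^{-N}|\nabla w|^2=\frac4{(N-2)^2}|\nabla u|^2,
\]
while $\nabla u$ and $\nabla\varphi_a$ vanish almost everywhere on $\{u=0\}$.
The formula $\int_0^\infty a^{s-1}e^{-aw}da=\Gamma(s)w^{-s}$ and Fubini's
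theorem give
\begin{equation}\label{moments}
\begin{aligned}
\int_0^\infty a^{N-3}\cE(\varphi_a)\,da&=\Gamma(N-2)A(u),\\
\int_0^\infty a^{N-2}Z(a)\,da&=\Gamma(N-1)B(u),\\
\int_0^\infty a^{N-1}Z(a)\,da&=\Gamma(N)D(u).
\end{aligned}
\end{equation}
All three integrals converge absolutely.

\emph{Step 2: the scale.} By \eqref{norm} and \eqref{moments}, the relation
\[
\int_0^as^{N-1}Z(s)\,ds=e^\mu\pi^{\frac n2}\int_0^{b(a)}s^{k-1}e^{-s}ds
\]
defines an increasing diffeomorphism $b$ of $(0,\infty)$. Set
\[
q=\frac{ab'}{b}>0,\qquad\tau=\frac{b}{4a^2}.
\]
Differentiating the relation, we get
\begin{equation}\label{MA}
a^NZ=e^\mu\pi^{\frac n2}b^ke^{-b}q.
\end{equation}
Since $k-\frac n2=N-n$, taking logarithms yields
\begin{equation}\label{logZ}
\ln Z-\mu-\frac n2\ln(4\pi\tau)=(N-n)\ln\frac ba+\ln q-b.
\end{equation}
We insert \eqref{ent} and \eqref{logZ} into \eqref{deficit}, and apply
$\ln x\le x-1$ to $b/a$ and to $q$:
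\begin{equation}\label{chain}
\begin{aligned}
0&\le\delta(\varphi_a,\tau)\\
&=\frac b{4a^2}\cE(\varphi_a)-aZ'+Z\Big((N-n)\ln\frac ba+\ln q-b-n\Big)\\
&\le\frac b{4a^2}\cE(\varphi_a)-aZ'+Z\Big((N-n)\frac ba+q-b-N-1\Big).
\end{aligned}
\end{equation}
Observe that
\[
\Big(\frac{a^NZ}b\Big)'=\frac{a^{N-1}}b\left(aZ'+NZ-qZ\right).
\]
Multiplying \eqref{chain} by $a^{N-1}/b$ therefore gives
\begin{equation}\label{diffineq}
\frac14a^{N-3}\cE(\varphi_a)+(N-n)a^{N-2}Z
\ge\Big(\frac{a^NZ}b\Big)'+\Big(1+\frac1b\Big)a^{N-1}Z.
\end{equation}

\emph{Step 3: integration.} By \eqref{MA} and $k>1$,
\[
\int_0^\infty\frac{a^NZ}{b}\,\frac{da}a
=e^\mu\pi^{\frac n2}\Gamma(k-1)=\frac{\Gamma(N)D(u)}{k-1}<\infty.
\]
In particular, $a^NZ/b$ tends to zero along some sequence $a_j\to0$ and along
some sequence $\tilde a_j\to\infty$. Integrate \eqref{diffineq} over
$[a_j,\tilde a_j]$ and let $j\to\infty$. By \eqref{moments},
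\[
\frac{\Gamma(N-2)}4A(u)+(N-n)\Gamma(N-1)B(u)\ge\frac k{k-1}\Gamma(N)D(u).
\]
Division by $\Gamma(N-1)$ gives \eqref{linear}.
\end{proof}

\section{Equivalence without loss of constants}\label{sec3}

We now remove the normalization from Proposition \ref{key}. Note first that
minimizing \eqref{LSI} over $\tau$ shows (a) to be equivalent to
\begin{equation}\label{optLSI}
\cE(\varphi)\ge2\pi en\,e^{\frac{2\mu}n}
\exp\Big(\frac2n\int_M\varphi^2\ln\varphi^2dv\Big)
\end{equation}
for all $\varphi\in\Lip(M)$ with $\|\varphi\|_2=1$. The optimal scale is
$\tau=n/(2\cE(\varphi))$.

\begin{proof}[Proof of Theorem \ref{equiv}]
(a) $\Rightarrow$ (b): We may assume $u\ge0$. Both \eqref{optLSI} and \eqref{GN}
are invariant under the scaling $(g,\R)\mapsto(c^2g,c^{-2}\R)$, and the two
sides of \eqref{GN} have the same degree in $u$. The ratio $B(u)/D(u)$ has
nonzero degree in $u$ and is unchanged when $g$ is scaled. Scaling first $u$ and
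then $g$, we can thus arrange that
\[
B(u)=\frac{N-1}{k-1}D(u)
\]
and that \eqref{norm} holds. Since $k-(N-n)=\frac n2$, inequality \eqref{linear}
becomes $A(u)\ge2n(N-2)B(u)$. Hence
\begin{align*}
A(u)B(u)^{\frac{2(N-n)}n}
&\ge2n(N-2)\Big(\frac{N-1}{k-1}D(u)\Big)^{\frac{2k}n}\\
&=\Lambda_{n,N}\,e^{\frac{2\mu}n}D(u)^{\frac{2(k-1)}n},
\end{align*}
where \eqref{norm} was used to evaluate one factor $D(u)^{2/n}$.

\vspace{.1in}

(b) $\Rightarrow$ (a): Fix $u\in\Lip(M)$ with $\|u\|_2=1$, and let
$H=\int_Mu^2\ln u^2dv$. As $N\to\infty$, we have $A(u)\to\cE(u)$,
$\Lambda_{n,N}\to2\pi en$, and
\[
\ln B(u)=\frac HN+O(N^{-2}),\qquad\ln D(u)=\frac{2H}N+O(N^{-2}).
\]
So \eqref{GN} converges to \eqref{optLSI}.
\end{proof}

\section{Best constants on shrinkers}\label{sec4}

From now on $(M,g,f)$ is a shrinker, so (a) holds by \cite{LW}. With
$\Delta_f=\Delta-\nabla f\cdot\nabla$, we have the standard identities
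(see \cite{ELM})
\begin{equation}\label{basic}
\Delta f=\frac n2-\R,\qquad\Delta_f\R=\R-2|\Ric|^2.
\end{equation}
By completeness there are cutoff functions $\eta_j\in\Lip(M)$ with
$0\le\eta_j\le1$ and $|\nabla\eta_j|\le1/j$, equal to $1$ on the ball of radius
$j$ about a fixed point.

\begin{proof}[Proof of Theorem \ref{main}]
(I): For $u\in\Lip(M)$, inequality \eqref{sharp} is \eqref{GN} with $N=n$. For
general $u\not\equiv0$ we check that the proof of Proposition \ref{key} still
applies. Take $N=n$, so that $B(u)$ does not occur. Replacing $u$ by a multiple
of $|u|$, we may assume that $u\ge0$ and that \eqref{norm} holds. We may also
assume $A(u)<\infty$.

The inequality $\delta(\varphi,\tau)\ge0$ extends to every nonzero
$\varphi\in W^{1,2}(M)$ with $\cE(\varphi)<\infty$ and
$\varphi^2\ln\varphi^2\in L^1(M)$. Indeed, it holds for $\eta_j\varphi$ by smooth
approximation and the local Sobolev embedding, and dominated convergence allows
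$j\to\infty$. Locally uniformly in $a>0$ we have
\[
w^ie^{-aw}\le C_iw^{-n}=C_iu^{\frac{2n}{n-2}}\quad(i\ge0),\qquad
\varphi_a\le Cu,\qquad|\nabla\varphi_a|\le C|\nabla u|.
\]
Since $\R\ge0$, it follows that each $\varphi_a$ is admissible, that $Z$ is
smooth, and that $\cE(\varphi_a)$ is continuous in $a$. Steps 1--3 now give
\eqref{linear}, which under \eqref{norm} is exactly \eqref{sharp}.

Suppose that equality holds. Then $u$ is a nonnegative minimizer, and so a weak
solution of the Yamabe equation. By Trudinger's regularity theorem and the
strong maximum principle, $u$ is smooth and positive. In particular the original
function did not change sign. Both sides of \eqref{diffineq} are continuous in
$a$, so equality holds throughout \eqref{chain} for every $a>0$. Thus
$q\equiv1$, that is, $b=ca$ for some $c>0$, and
$\delta(\varphi_a,\frac c{4a})=0$.

Consequently $\varphi_a$ minimizes $\delta(\cdot,\frac c{4a})$ under compactly
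supported variations. By \eqref{logZ}, its Euler-Lagrange equation is
\[
\frac c{4a}\left(2a\Delta w-a^2|\nabla w|^2+\R\right)+aw-ca-n=0.
\]
This holds for all $a>0$. Comparing powers of $a$, we obtain
\[
\R=0,\qquad\Delta w=\frac{2n}c,\qquad|\nabla w|^2=\frac4c(w-c).
\]
So $M$ is the Gaussian shrinker. The Bochner formula gives
$|\mathrm{Hess}\,w|^2=4n/c^2=(\Delta w)^2/n$. Hence
$\mathrm{Hess}\,w=\frac2cg$ and $w=c+|x-x_0|^2/c$. Conversely, these functions
give equality on $\mathbb{R}^n$ \cite{Au,Ta}.

Since $\R\ge0$ and $\frac{n-2}{4(n-1)}<\frac14$, inequality \eqref{sharp} implies
\eqref{sobo} with $C(n)=1/(4S_n)$. The Gaussian shrinker admits no smaller
constant.

\vspace{.1in}

(III): Let $\|\varphi\|_2=1$. Jensen's inequality for the probability measure
$\varphi^2dv$ gives
\[
\int_M\varphi^2\ln\varphi^2dv=-2\int_M\varphi^2\ln\frac1{|\varphi|}\,dv
\ge-2\ln\|\varphi\|_1,
\]
and the inequality follows from \eqref{optLSI}. In the equality case,
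$|\varphi|$ is constant on $\{\varphi\ne0\}$. By continuity $\varphi$ is then
constant and $M$ is compact. Moreover $\varphi$ minimizes $\delta(\cdot,\tau)$
for the optimal $\tau$, and the Euler-Lagrange equation shows that $\R$ is
constant. By \eqref{basic}, $f$ is constant, so $g$ is Einstein. Conversely, a
compact Einstein shrinker has
\begin{equation}\label{einstein}
\R=f=\frac n2,\qquad V(M)=(4\pi e)^{\frac n2}e^\mu,
\end{equation}
and constants give equality.

\vspace{.1in}

(II): If $\varphi$ is supported in $\Omega$, then
$\|\varphi\|_1^2\le V(\Omega)\|\varphi\|_2^2$, so the inequality follows from
(III). On the sphere, let $\Omega_\epsilon$ be the complement of a closed ball of
radius $\epsilon$. A point has zero capacity, so
$\lambda_1(\Omega_\epsilon)\to\R/4=n/8$ as $\epsilon\to0$. By \eqref{einstein},
the lower bound in (II) also tends to $n/8$.

\vspace{.1in}

(IV): Frank, Lieb and Seiringer \cite[Section 2.2]{FLS}, refining an argument of
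Li and Yau, proved the following. If a Dirichlet form $t$ with operator $T$
satisfies $t[u]\ge S\|u\|^2_{2\kappa/(\kappa-1)}$ for some $\kappa>1$, then
$T-V$ has at most $e^{\kappa-1}S^{-\kappa}\int V^\kappa$ negative eigenvalues
for $0\le V\in L^\kappa$. Since $\R\ge0$, the right side of \eqref{sharp}
defines a Dirichlet form, and we take $\kappa=n/2$ and $S=S_ne^{2\mu/n}$.

If $\|V\|_{n/2}\le S$, the operator is nonnegative by \eqref{sharp} and
H\"older's inequality. On $\mathbb{R}^n$, let $U$ be an extremal with
$-\Delta U=U^{\frac{n+2}{n-2}}$, and let $V=(1+\epsilon)U^{\frac4{n-2}}$. Then
$\|V\|_{n/2}=(1+\epsilon)S_n$, and the form of $-\Delta-V$ is negative on
$\eta_jU$ for large $j$. As $V$ vanishes at infinity, there is a negative
eigenvalue.
\end{proof}

\section{Gap result for the Weyl tensor alone}\label{sec5}

Let $E=\Ric-\frac{\R}ng$. For symmetric two-tensors $X,Y$ we write
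$W(X,Y)=W_{ijkl}X_{ik}Y_{jl}$, with the convention $\R_{ik}=g^{jl}\R_{ijkl}$. We
need two known formulas. The first is Lemma 3.2 of \cite{Cat}. The second is the
evolution equation of the Weyl tensor \cite{CM}, written for a shrinker and
contracted with $W$.

\begin{lemma}\label{bochner}
On a shrinker of dimension $n\ge4$,
\begin{align*}
\tfrac12\Delta_f|E|^2&=|\nabla E|^2+|E|^2-2W(E,E)
+\tfrac4{n-2}\tr E^3-\tfrac{2(n-2)}{n(n-1)}\R|E|^2,\\
\tfrac12\Delta_f|W|^2&=|\nabla W|^2+|W|^2-\tfrac4{n-2}W(E,E)\\
&\quad-4W_{ijkl}W_{ipkq}W_{pjql}-W_{ijkl}W_{klpq}W_{pqij}.
\end{align*}
\end{lemma}

By the Cauchy-Schwarz inequality, the terms cubic in $W$ are together at most
$5|W|^3$ in absolute value. The difficulty is the coupling term $W(E,E)$, since
$E$ is not assumed small. We control it by the polynomial
\[
P=|E|^4+\frac2{n-2}\R\tr E^3+\frac{\R^2|E|^2}{n(n-1)}.
\]
This polynomial arises in the equation for $|\Ric|^2/\R^2$, which was used in
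\cite{ELM,NW} to classify locally conformally flat shrinkers. What matters in
the next lemma is that $\vartheta<1$.

\begin{lemma}\label{alg}
Let $n\ge4$ and $\vartheta=1-\frac1{87n}$. At any point where $\R>0$, we have
$P\ge0$ and
\[
W(E,E)^2\le\vartheta\,\frac{n-2}2\,\frac{|\Ric|^2}{\R^2}\,P\,|W|^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{alg}]
The statement is algebraic and homogeneous, so we may assume $|E|=|W|=1$. Put
\[
\sigma=-\frac{\sqrt{n(n-1)}}{n-2}\tr E^3,\quad
\rho=\frac{\R}{\sqrt{n(n-1)}},\quad
\omega=\frac{2(n-1)}{n-2}W(E,E)^2.
\]
Then $P=1-2\sigma\rho+\rho^2$, and the desired inequality reads
\[
\omega\le\vartheta G,\qquad\text{where}\quad G=\frac1n(n-1+\rho^{-2})P.
\]

\emph{Step 1: two general bounds.} The Weyl part of an algebraic curvature
tensor $T$ has norm
\begin{equation}\label{weylpart}
|T^W|^2=|T|^2-\frac4{n-2}|\Ric(T)|^2+\frac{2\,\R(T)^2}{(n-1)(n-2)}.
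\end{equation}
Take $T_{ijkl}=E_{ik}E_{jl}-E_{il}E_{jk}$. Then $|T|^2=2-2\tr E^4$ and
$\Ric(T)=-E^2$. Projecting $E^2$ onto $g$ and $E$ gives
$\tr E^4\ge\frac1n+(\tr E^3)^2$. Hence
\[
|T^W|^2=2+\frac2{(n-1)(n-2)}-\frac{2n}{n-2}\tr E^4
\le\frac{2(n-2)}{n-1}(1-\sigma^2).
\]
This contains Okumura's inequality $|\sigma|\le1$, valid in every dimension at
least three, and so $P\ge0$. Since $W(E,E)=\frac12\langle W,T^W\rangle$, we also
get
\begin{equation}\label{om}
\omega\le1-\sigma^2.
\end{equation}
Next,
\[
nG=n(1-\sigma^2)+(n-1)(\rho-\sigma)^2+(\rho^{-1}-\sigma)^2.
\]
By the Cauchy-Schwarz inequality, the last two terms add up to at least
$\frac{n-1}n(\rho+\rho^{-1}-2\sigma)^2\ge3(1-\sigma)^2$. Thus
\begin{equation}\label{G}
G\ge1-\sigma^2+\frac3n(1-\sigma)^2.
\end{equation}

\emph{Step 2: the case $\sigma\le8/\sqrt{65}$.} Here
$\frac{1+\sigma}{1-\sigma}\le(8+\sqrt{65})^2<258$. By \eqref{om} and \eqref{G},
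$G\ge(1+\frac1{86n})\omega$, which implies $\omega\le\vartheta G$.

\emph{Step 3: the case $\sigma>8/\sqrt{65}$.} Now $E$ is close to the traceless
Ricci tensor of a round cylinder, and we improve \eqref{om}. Let $-\ell<0$ be the
least eigenvalue of $E$, with unit eigenvector $\xi$. Write
\[
E=\frac{n\ell}{n-1}\Big(\frac gn-\xi\otimes\xi\Big)+F,\qquad
x=|F|,\qquad y=\ell\sqrt{\frac n{n-1}}.
\]
Then $F$ is traceless, $F\xi=0$, and $x^2+y^2=1$. From
\[
0\le\tr\Big[(E+\ell g)\Big(E-\frac g{n\ell}\Big)^2\Big]
=\tr E^3+\ell-\frac1{n\ell}
\]
we obtain $\sigma\le\frac{(n-1)y-1/y}{n-2}\le y$. Therefore $x\le y/8$.

Okumura's inequality in dimension $n-1$, together with $n(n-3)^2\le(n-2)^3$,
gives
\[
|\tr F^3|\le\frac{n-3}{\sqrt{(n-1)(n-2)}}\,x^3\le\frac{n-2}{\sqrt{n(n-1)}}\,x^3.
\]
Expanding $\tr E^3$, we find
\[
0<\sigma=y^3-\frac{3x^2y}{n-2}-\frac{\sqrt{n(n-1)}}{n-2}\tr F^3\le x^3+y^3.
\]
It follows that
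\begin{equation}\label{sig}
1-\sigma^2\ge(x^2+y^2)^3-(x^3+y^3)^2=x^2y^2(3-2xy)\ge\frac{11}4x^2y^2.
\end{equation}

On the other hand,
\[
W(E,E)=-\frac{2n\ell}{n-1}W(\xi\otimes\xi,F)+W(F,F).
\]
The Kulkarni-Nomizu product $K$ of $\xi\otimes\xi$ and $F$ satisfies
$|K|^2=4x^2$, $\Ric(K)=F$ and $\langle W,K\rangle=4W(\xi\otimes\xi,F)$. So
\eqref{weylpart} applied to $K$, and \eqref{om} applied to $F$, give
\[
|W(\xi\otimes\xi,F)|\le\frac x2\sqrt{\frac{n-3}{n-2}},\qquad
|W(F,F)|\le\sqrt{\frac{n-2}{2(n-1)}}\,x^2.
\]
Since $9(n-2)^2-8n(n-3)=(n-6)^2\ge0$, we conclude that
\[
\sqrt\omega\le\frac{\sqrt{2n(n-3)}}{n-2}\,xy+x^2\le\frac32xy+x^2\le\frac{13}8xy.
\]
By \eqref{sig} and \eqref{G}, $\omega\le\frac{169}{176}G\le\vartheta G$.
\end{proof}

We now combine these two lemmas with the Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $M$ is not Gaussian, so that $\R>0$. Let $dm=e^{-f}dv$, and
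for $\psi\in\Lip(M)$ put
\[
\cQ(\psi)=\int_M\left(|\nabla\psi|^2+\psi^2\right)dm.
\]
We use two lower bounds for $\cQ$. Expanding
$\int_M\R^2|\nabla(\psi/\R)|^2dm\ge0$ and using \eqref{basic}, we get
\begin{equation}\label{Q1}
\cQ(\psi)\ge2\int_M\frac{|\Ric|^2}{\R}\psi^2dm.
\end{equation}
Next, for $\varphi=\psi e^{-f/2}$, integration by parts and \eqref{basic} give
\[
\int_M\Big(|\nabla\psi|^2+\frac n4\psi^2\Big)dm
=\int_M\Big(|\nabla\varphi|^2+\frac{\R}2\varphi^2
+\frac14|\nabla f|^2\varphi^2\Big)dv.
\]
As $n\ge4$, inequality \eqref{sharp} yields
$\frac n4\cQ(\psi)\ge S_ne^{2\mu/n}\|\varphi\|^2_{2n/(n-2)}$. By H\"older's
inequality and the hypothesis,
\begin{equation}\label{Q2}
5\int_M|W|\psi^2dm\le5\|W\|_{\frac n2}\|\varphi\|^2_{\frac{2n}{n-2}}
\le\frac1{88n}\cQ(\psi).
\end{equation}

Let $\eta=\eta_j$. Multiply the first formula of Lemma \ref{bochner} by $\eta^2$
and integrate against $dm$. By Kato's inequality,
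\begin{align*}
\cQ(\eta|E|)\le{}&\int_M\eta^2\Big(2W(E,E)-\frac4{n-2}\tr E^3
+\frac{2(n-2)}{n(n-1)}\R|E|^2\Big)dm\\
&+\int_M|\nabla\eta|^2|E|^2dm.
\end{align*}
We bound the left side from below by \eqref{Q1} and use
$|\Ric|^2=|E|^2+\R^2/n$. The result is
\[
\int_M\eta^2\frac P{\R}\,dm
\le\int_M\eta^2W(E,E)\,dm+\frac12\int_M|\nabla\eta|^2|E|^2dm.
\]
Lemma \ref{alg} and the arithmetic-geometric mean inequality give
\[
2W(E,E)\le\frac P{\R}+\vartheta\,\frac{n-2}2\,\frac{|\Ric|^2}{\R}|W|^2.
\]
Combining the last two inequalities with \eqref{Q1} for $\psi=\eta|W|$, we obtain
\begin{equation}\label{couple}
\int_M\eta^2W(E,E)\,dm
\le\vartheta\,\frac{n-2}4\,\cQ(\eta|W|)+\frac12\int_M|\nabla\eta|^2|E|^2dm.
\end{equation}

The second formula of Lemma \ref{bochner}, treated in the same way, gives
\[
\cQ(\eta|W|)\le\int_M\eta^2\Big(5|W|^3+\frac4{n-2}W(E,E)\Big)dm
+\int_M|\nabla\eta|^2|W|^2dm.
\]
Inserting \eqref{Q2} and \eqref{couple}, we arrive at
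\begin{equation}\label{last}
\Big(\frac1{87n}-\frac1{88n}\Big)\cQ(\eta_j|W|)
\le\frac1{j^2}\int_M\left(|W|^2+|E|^2\right)dm.
\end{equation}
The integral on the right is finite. Indeed, $\int_M|\Ric|^2dm<\infty$ on every
shrinker by Munteanu and Sesum \cite{MS}. Also $f\ge0$ by \eqref{Eq2}, so
\[
\int_M|W|^2dm\le m(M)+\int_M|W|^{\frac n2}dv<\infty.
\]
Letting $j\to\infty$ in \eqref{last} shows that $W\equiv0$. By Zhang's theorem
\cite{Zh}, a non-flat shrinker of dimension $n\ge4$ with vanishing Weyl tensor
is a finite quotient of $S^n$ or $S^{n-1}\times\mathbb{R}$.
\end{proof}

\end{document}
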